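\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}

\title{IDEMPOTENTS AND FILLINGS OF ADC CONTACT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao introduced the positive idempotent group $I_+$ and stated that it does not depend on the Liouville filling of a strongly asymptotically dynamically convex contact manifold. We show that this fails in general, and give a short proof of a sharp version that holds for all fillings. The boundary determines the ring $SH_n$ up to an error bounded by the first relative Betti numbers of the fillings, and this error vanishes for Weinstein fillings. We deduce Zhao's theorem on exotic contact boundaries in a stronger form: for $n\geq5$, the manifold $S^n\times D^n$ carries infinitely many almost symplectomorphic Stein structures with pairwise non-contactomorphic boundaries.
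\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns an invariant introduced by M.~Zhao \cite{Zha}. Let $W^{2n}$ be a connected Liouville domain with trivialized canonical bundle and $SH_*(W)\neq0$. Coefficients are in $\Z_2$ throughout. The unit of symplectic homology has degree $n$, and the \emph{positive idempotent group} is
\[
I_+(W)=\{x\in SH_n(W)\mid x^2-x\in\Z_2\cdot1\}\,/\,\Z_2\cdot1 .
\]
The main theorem of \cite{Zha}, Theorem 1.1 there, asserts that all such fillings of a strongly asymptotically dynamically convex (ADC) contact manifold have isomorphic $I_+$. \emph{In this generality the assertion is false}; see Theorem~\ref{thm:counter}. The correct statement involves the number
\[
b(W)=\dim H^1(W,\p W;\Z_2),
\]
and our aim is to give a short proof of it.

\begin{theorem}\label{thm:main}
Let $W$ and $V$ be Liouville fillings of a strongly ADC contact manifold $(\Sigma^{2n-1},\xi,\Phi)$.
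\begin{enumerate}
\item There is a ring that embeds unitally in $SH_n(W)$ with codimension at most $b(V)$, and in $SH_n(V)$ with codimension at most $b(W)$.
\item If $W$ and $V$ are connected and $SH_*(W)\neq0$, then $SH_*(V)\neq0$ and
\[
\dim I_+(W)\leq\dim I_+(V)+b(V).
\]
\end{enumerate}
In particular, if $b(W)=b(V)=0$, then $SH_n(W)\cong SH_n(V)$ as rings, and so $I_+(W)\cong I_+(V)$ whenever these groups are defined.
\end{theorem}

\begin{remark}
As in \cite{Zha}, a filling comes with an extension of the trivialization $\Phi$ of the canonical bundle. By duality $b(W)=\dim H_{2n-1}(W)$, which is zero for every Weinstein domain with $n\geq2$. So Theorem~\ref{thm:main} covers all the fillings to which the invariance of $I_+$ is applied in \cite{Zha}.
\end{remark}

The term $b(V)$ cannot be dropped, and the inequality can be an equality.

\begin{theorem}\label{thm:counter}
For every odd $n\geq7$ there is a connected strongly ADC contact manifold of dimension $2n-1$ with connected Liouville fillings $W$ and $V$, both with nonzero symplectic homology, such that $I_+(W)\cong\Z_2$, $I_+(V)=0$ and $b(V)=1$.
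\end{theorem}

The application in \cite{Zha} is to exotic contact structures. Eliashberg \cite{Eli} and Ustilovsky \cite{Ust} found such structures on spheres. McLean \cite{McL09} distinguished Stein structures on $\R^{2n}$ by counting idempotents, and Lazarev \cite{Laz} gave the first infinite families of almost symplectomorphic Weinstein domains with non-contactomorphic boundaries. Theorem 1.3 of \cite{Zha} provides arbitrarily large finite families of this kind for $n>8$, with reduced homology only in degrees $n-1$ and $n$. The next theorem contains that result in full.

\begin{theorem}\label{thm:exotic}
For every $n\geq5$ there are infinitely many Stein domains diffeomorphic to $S^n\times D^n$ such that
\begin{itemize}
\item they are all almost symplectomorphic,
\item their boundaries lie in one almost contact class,
\item no two of their boundaries are contactomorphic.
\end{itemize}
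\end{theorem}

\begin{remark}
The idea of attaching handles to cotangent bundles and comparing loop space homology is Lazarev's \cite[Theorem 1.14]{Laz}; see also \cite{EGL}. Our examples use only subcritical handles. This avoids the loose Legendrians needed in both \cite{Laz} and \cite{Zha}, and the Brieskorn computations of \cite{Zha}.
\end{remark}

\subsection{Sketch of the proof}

Independence of the filling is proved by stretching the neck, as in \cite{BO,CO,Laz,Zho}. The second of these treats index-positive boundaries, the third proves the invariance of $SH^+$ for ADC boundaries, and the fourth shows that the vanishing of $SH_*$ is invariant. Products bring an extra difficulty, because the neck can cut one input of a pair of pants off from the other ends. Uebele \cite{Ueb} excludes this by a stronger index hypothesis. Zhao excludes it by a separate index argument in degree $n$, and then passes to the limit using Lazarev's theorem on $SH^+$. We use none of these results. Two observations replace them.

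First, we give the Hamiltonian a high plateau over the filling. This is the V shape of Cieliebak, Frauenfelder and Oancea \cite{CFO}, with its inner wall placed on a hypersurface supplied by the ADC condition. The height of the plateau rules out, by action, every degeneration that separates the ends. The orbits on the wall have too low a degree to matter, so no action windows are needed. One dimension count then treats the differential, unit, continuation maps and product together.

Second, Floer groups over $\Z_2$ are finite sets. It is therefore enough to compare finitely many slopes at a time, using one neck. K\"onig's lemma assembles these comparisons, and we never have to relate two different necks.

Theorem~\ref{thm:main} is proved in Section~\ref{s:inv} and Theorem~\ref{thm:counter} in Section~\ref{s:counter}. Theorem~\ref{thm:exotic} rests on the following construction, carried out in Section~\ref{s:exotic}.

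\begin{prop}\label{prop:build}
Let $n\geq5$. For each $i\geq1$ there is a Stein structure $V_i$ on $S^n\times D^n$, in a homotopy class of almost complex structures that does not depend on $i$, such that $\p V_i$ is strongly ADC and $i\leq\dim SH_n(V_i)<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Pass to a subsequence along which $\dim SH_n(V_i)$ strictly increases. The first two properties hold by construction. The boundaries are simply connected, so $\Phi$ is unique up to homotopy, and $b(V_i)=0$. If $\p V_i$ and $\p V_j$ are contactomorphic, Theorem~\ref{thm:main} gives $SH_n(V_i)\cong SH_n(V_j)$, so $i=j$. (If the contactomorphism reverses the coorientation, first change the sign of one Liouville form. Reversing loops shows that this does not change $SH_n$.)
\end{proof}

\section{Background}

\subsection{Conventions and notation}\label{ss:conv}

We follow the conventions of \cite{CO,Zha}. The action is $\cA(x)=\int x^*\lambda-\int H\,dt$. Orbits in all free homotopy classes are included, and are graded by the Conley--Zehnder index $\mu$ defined by $\Phi$. The differential lowers both action and degree. A critical point of Morse index $j$ of a $C^2$-small Hamiltonian has degree $n-j$. The \emph{degree} of a nondegenerate Reeb orbit is $|\gamma|=\mu(\gamma)+n-3$.

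For a degenerate orbit, $\mu$ is the Robbin--Salamon index \cite{RS}. If the return map has a fixed space of dimension $d$, the nearby orbits of a small nondegenerate perturbation have index in $[\mu-d/2,\mu+d/2]$; see \cite[Lemma 4.10]{McL16}.

The Liouville flow embeds the symplectization $\wh\Sigma$ in the completion $\wh W$ of any filling. A contact form $\alpha$ defines a coordinate $r_\alpha>0$ on $\wh\Sigma$ by $\lambda=r_\alpha\alpha$. We extend it to $\wh W$ by zero. A nonconstant orbit of a Hamiltonian $f(r_\alpha)$ runs along a Reeb orbit, forwards or backwards according to the sign of $f'$. Its linearized flow is that of the Reeb orbit, or of its reverse, plus a $2\times2$ shear. After perturbation the shear contributes at most $1$ to the index.

\subsection{Symplectic homology}

Fix a nondegenerate contact form $\alpha$ and put $r=r_\alpha$. Fix $\tau>0$ such that no multiple of $\tau$ is a period of $\alpha$. For an integer $w\geq1$, let $A_w(W)$ be the Floer homology in degree $n$ of a nondegenerate Hamiltonian that equals $w\tau r$ plus a constant at infinity. This is a finite set.

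Let $S$ be a sphere with one negative end of weight $w_0$ and $q\in\{0,1,2\}$ positive ends of weights $w_1,\dots,w_q$, where $w_0\geq w_1+\dots+w_q$. Choose a $1$-form $\beta$ with $d\beta\leq0$ that equals $w_i\,dt$ on the ends, and a Hamiltonian $H\geq0$ of slope $\tau$ at infinity. Put $K=H\beta+\kappa$. Here $\kappa$ is a small perturbation, compactly supported in $\wh W$ and independent of $s$ on the ends. The almost complex structure $J$ may depend on the point of $S$, and is cylindrical for $\alpha$ at infinity.

A \emph{solution} is a map $u:S\to\wh W$ with $(du-X_K)^{0,1}=0$ that converges to $1$-periodic orbits $x_0,\dots,x_q$ on the ends. We include the translation-invariant Floer cylinder, all of which counts as an end. The index is
\begin{equation}\label{eq:ind}
\ind(u)=\sum_{i=1}^q(\mu(x_i)-n)-(\mu(x_0)-n).
\end{equation}
We call $u$ \emph{rigid} if its index is $0$, or $1$ in the translation-invariant case. Counting rigid solutions gives the differential and the \emph{operations}
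\[
A_{w_1}(W)\otimes\dots\otimes A_{w_q}(W)\longrightarrow A_{w_0}(W).
\]
For $q=0,1,2$ these are the unit, the continuation maps and the product. The groups and operations are independent of the choices, in particular of the shape of $H$ on compact sets. They make $SH_n(W)=\varinjlim A_w(W)$ a commutative ring \cite{Sei,Rit,Abo}.

Since $H\,d\beta\leq0$ and $\kappa$ is small, the energy satisfies
\begin{equation}\label{eq:energy}
E(u)\leq\sum_{i=1}^q\cA(x_i)-\cA(x_0)+1 .
\end{equation}
On an end, the action of the loop $u(s,\cdot)$ differs from that of the asymptote by at most $E(u)$.

\subsection{Stretching the neck}\label{ss:neck}

Let $\alpha'$ be another nondegenerate contact form. Put $\rho=r_{\alpha'}$ and $P=\{\rho\leq1\}\subset\wh W$. Suppose that data $(H,\kappa,J)$ are given on $\wh\Sigma$, and that on $P\cap\wh\Sigma$ the function $H$ is constant, $\kappa=0$, and $J$ is one fixed cylindrical structure for $\alpha'$. Suppose also that the $1$-periodic orbits outside $P$ are nondegenerate.

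Extend $H$ and $\kappa$ to $\wh W$ as constants. Choose a compatible almost complex structure on $P$ that agrees with $J$ near $\p P$. For $0<\epsilon<1$, let $J_\epsilon$ be its image under the Liouville flow on $\{\rho\leq\epsilon\}$, and let $J_\epsilon=J$ elsewhere. Solutions are holomorphic where they lie in $P$, and letting $\epsilon\to0$ stretches the neck. We use SFT compactness \cite[Theorem 10.3]{BEHWZ} in its usual form for Floer solutions; see \cite[\S5.2]{BO}, \cite[\S9.5]{CO} and \cite[\S3]{Ueb}.

\begin{theorem}[SFT compactness]\label{thm:sft}
Let $u_m$ be solutions for $J_{\epsilon_m}$, where $\epsilon_m\to0$, with the same asymptotes outside $P$. Assume that on each end the actions of the loops $u_m(s,\cdot)$ stay bounded away from the action of the constant loops in $P$. Then a subsequence converges to a building with the following properties.
\begin{enumerate}
\item The domain consists of \emph{principal components}, namely a copy of $S$ and a chain of cylinders at each end, with trees of spheres attached at finitely many points. Away from these points, each principal component is the local limit of the $u_m$ or of their translates along an end.
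\item A component lies either in the top level $(\wh\Sigma,J)$ or in a lower level. In the second case $\rho\to0$ locally uniformly along the sequence.
\item Top-level principal components solve the Floer equation. Each of their ends converges either to a $1$-periodic orbit outside $P$, or to a Reeb orbit of $\alpha'$ at $\rho=0$. Top-level spheres are holomorphic. All remaining punctures of the top level are nodes or converge to Reeb orbits at $\rho=0$.
\item If there is no lower level, the $u_m$ stay in a compact subset of $\wh\Sigma$.
\end{enumerate}
\end{theorem}

Let $v$ be a solution in $\wh\Sigma$ whose ends converge to orbits outside $P$, with additional freely moving punctures asymptotic to Reeb orbits $\gamma_j$ at $\rho=0$. Its moduli space, before dividing by any translations, has virtual dimension
\begin{equation}\label{eq:dim}
\ind(v)-\sum_j|\gamma_j|,
\end{equation}
where $\ind(v)$ is given by \eqref{eq:ind}.

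\section{ADC structures}

The following is Zhao's variant of Lazarev's definition. It differs from the original in constraining the non-contractible orbits as well.

\begin{defn}
The \emph{lower SFT index} of a Reeb orbit $\gamma$ is $\mu(\gamma)-d/2+n-3$, where $d$ is the dimension of the fixed space of its return map on $\xi$. The triple $(\Sigma,\xi,\Phi)$ is \emph{strongly ADC} if there are contact forms $\alpha_1\geq\alpha_2\geq\cdots$ and numbers $D_j\to\infty$ such that every Reeb orbit of $\alpha_j$ of period less than $D_j$ has positive lower SFT index.
\end{defn}

\begin{lemma}\label{lem:adc}
Let $(\Sigma,\xi,\Phi)$ be strongly ADC. For every contact form $\alpha$ and every $D>0$ there is a nondegenerate contact form $\alpha'\leq\alpha$ whose Reeb orbits of period at most $D$ all have positive degree.
\end{lemma}

\begin{proof}
Choose $c>0$ with $c\alpha_1<\alpha$, and then $j$ with $cD_j>D$. Let $\alpha'$ be a small nondegenerate perturbation of $c\alpha_j$. Its orbits of period at most $D$ are close to such orbits of $c\alpha_j$. By Section~\ref{ss:conv}, their degrees are at least the lower SFT indices of the latter.
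\end{proof}

In particular, for simply connected $\Sigma$ the definition agrees with that of \cite{Laz}. The next theorem is needed only for the examples.

\begin{theorem}\label{thm:handle}
Let $W'$ be obtained from a Liouville domain $W^{2n}$ by attaching a Weinstein handle of index $j<n$, over which the trivialization extends.
\begin{enumerate}
\item $SH_*(W')\cong SH_*(W)$ as rings \textup{(\cite{Cie,McL09}; see also \cite{Fau,Rit})}.
\item If $j\geq3$ and $\p W$ is simply connected and strongly ADC, then so is $\p W'$ \textup{(\cite{Yau}, \cite[Theorem 3.15]{Laz})}.
\end{enumerate}
\end{theorem}

\section{Invariance of $I_+$}\label{s:inv}

Let $W$ and $V$ be as in Theorem~\ref{thm:main}. An \emph{$N$-correspondence} is a family of subspaces $R_w\subset A_w(W)\oplus A_w(V)$, for $1\leq w\leq N$, with two properties:
\begin{itemize}
\item it is closed under all operations with weights at most $N$, acting on both summands at once;
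\item the projections of $R_w$ to $A_w(W)$ and $A_w(V)$ are injective, with cokernels of dimension at most $b(V)$ and $b(W)$ respectively.
\end{itemize}

\begin{prop}\label{prop:corr}
An $N$-correspondence exists for every $N$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $N$ the set of $N$-correspondences is finite and nonempty, and an $(N+1)$-correspondence restricts to an $N$-correspondence. By K\"onig's lemma there is a family $(R_w)_{w\geq1}$ all of whose truncations are correspondences. Then $R=\varinjlim R_w$ is a unital subring of $SH_n(W)\times SH_n(V)$. Direct limits are exact, so both projections are injective on $R$. A direct limit of spaces of dimension at most $b$ has dimension at most $b$. This proves (1).

If $SH_*(W)\neq0$, then $1\neq0$ in $R$ and hence in $SH_n(V)$. The formula defining $I_+$ makes sense for $R$. The map $x\mapsto x^2-x$ is linear, and its preimage of $\Z_2\cdot1$ in $R$ is the intersection of $R$ with the corresponding preimage in either larger ring. Hence $I_+(R)$ embeds in $I_+(V)$, and embeds in $I_+(W)$ with codimension at most $b(V)$. This proves (2).
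\end{proof}

The rest of the section proves Proposition~\ref{prop:corr}. Fix $N$. All weights are now at most $N$.

\subsection{The Hamiltonian}

Put $a=2N\tau+1$ and $h=10a$. By Lemma~\ref{lem:adc}, choose a nondegenerate form $\alpha'\leq\alpha/3$ whose Reeb orbits of period at most $2Nh$ have positive degree. Let $\rho=r_{\alpha'}$, so that $\rho\geq3r$, and let $P=\{\rho\leq1\}$. Define
\[
H=g(\rho)+f(r),
\]
where $f$ and $g$ are smooth and
\begin{itemize}
\item $g=h$ on $[0,1]$, $\ -2h\leq g'<0$ on $(1,2)$, and $g=0$ on $[2,\infty)$;
\item $f$ is convex, $f=0$ on $[0,1]$, and $f'=\tau$ on $[2,\infty)$.
\end{itemize}
The two terms have disjoint supports. The $1$-periodic orbits of $wH$ form three disjoint compact sets:
\begin{itemize}
\item the points of the \emph{plateau} $P$, of action $-wh$;
\item the \emph{wall orbits} in $\{1<\rho<2\}$, which run backwards along Reeb orbits of $\alpha'$ of period at most $2Nh$;
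\item the \emph{outer orbits} in $\{\rho\geq2\}$, constant or not, of action $w(rf'-f)\in[0,2N\tau]$.
\end{itemize}
Choose $\eta>0$ so that no wall orbit meets $\{\rho\leq1+2\eta\}$. A small perturbation $\kappa$ supported in $\{\rho>1+\eta\}$ makes the wall orbits and outer orbits nondegenerate. A wall orbit over $\gamma$ then has degree at most $1-\mu(\gamma)$, and $\mu(\gamma)\geq4-n$. Thus
\begin{equation}\label{eq:orbits}
\text{outer orbits have action in }[-a,a],\qquad\text{wall orbits have degree at most }n-3.
\end{equation}

Take $J$ as in Section~\ref{ss:neck}, cylindrical for $\alpha'$ on $\{\rho\leq1+\eta\}$. The same data on $\wh\Sigma$ are used for $W$ and for $V$. We choose $J$ and $\kappa$ generically in $\{\rho>1+\eta\}$, so that all solutions with asymptotes outside $P$ are regular. This applies to solutions in $\wh W$ and $\wh V$ for each $\epsilon\in\{1/2,1/3,\dots\}$, and to solutions in $\wh\Sigma$ with additional Reeb punctures. These are countably many conditions. The usual transversality arguments \cite{FHS} apply because every such solution enters the region in which we perturb.

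\subsection{Confinement}

\begin{lemma}\label{lem:plateau}
Let $u$ be a solution in $\wh W$ with outer asymptotes, for any $\epsilon$. Then $E(u)\leq4a$. Every loop $u(s,\cdot)$ on an end has action at least $-5a$, and no such loop lies in $\{\rho<1\}$.
\end{lemma}

\begin{proof}
The two estimates follow from \eqref{eq:energy} and \eqref{eq:orbits}. Suppose that $u$ maps a circle $\ell=\{s\}\times S^1$, on an end of weight $w$, into $\{\rho<1\}$. Choose a regular value $c\in(\epsilon,1)$ of $\rho\circ u$ that exceeds its values on $\ell$. The surface $\Omega=u^{-1}\{\rho\leq c\}$ is compact, and $u$ is holomorphic on it. Since $\lambda=-d\rho\circ J$ along $\{\rho=c\}$, the form $u^*\lambda$ is nonnegative on the oriented boundary $\p\Omega$.

The circle $\ell$ separates $S$. The part of $\Omega$ on the side of increasing $s$ has nonnegative area, and is bounded by $-\ell$ and some components of $\p\Omega$. Stokes' theorem gives
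\[
\int_\ell u^*\lambda\ \leq\ \int_{\p\Omega}u^*\lambda\ =\ \int_\Omega u^*d\lambda\ \leq\ E(u)\ \leq\ 4a .
\]
So the loop has action at most $4a-wh\leq-6a$, a contradiction.
\end{proof}

\begin{prop}\label{prop:confine}
For small $\epsilon$, every rigid solution in $\wh W$ with outer asymptotes lies in $\{\rho>\epsilon\}$. The same holds in $\wh V$.
\end{prop}

\begin{proof}
Suppose not. There are finitely many choices of surface and asymptotes, so we can fix them and find rigid solutions $u_m$ that meet $\{\rho\leq\epsilon_m\}$, with $\epsilon_m\to0$. By Lemma~\ref{lem:plateau}, Theorem~\ref{thm:sft} applies. The same lemma says that every loop on an end of $u_m$ reaches $\{\rho\geq1\}$. Hence every principal component lies in the top level, and none of its ends converges to a Reeb orbit. The principal components are therefore joined along $1$-periodic orbits, and their indices \eqref{eq:ind} add up to $\ind(u_m)$.

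A top-level sphere has no positive puncture, so it is constant by Stokes' theorem. The building has a lower level, since $u_m$ meets $\{\rho\leq\epsilon_m\}$. So some principal component has a Reeb puncture.

Let $v$ be any principal component, and let $T$ be the total period of its Reeb punctures. For regular values $c<1$, we have $v^*d\alpha'\geq0$ on $v^{-1}\{\rho\leq c\}$, and so
\[
cT\ \leq\ \int_{v^{-1}\{\rho=c\}}v^*\lambda\ =\ \int_{v^{-1}\{\rho\leq c\}}v^*d\lambda\ \leq\ 4a .
\]
Thus $T\leq4a<2Nh$, and all these Reeb orbits have positive degree.

By \eqref{eq:dim}, the dimensions of the moduli spaces of the principal components add up to at most $\ind(u_m)-1$. Each dimension is nonnegative, by regularity. This is a contradiction if $\ind(u_m)=0$. In the translation-invariant case $\ind(u_m)=1$, so all the dimensions are zero. This is again impossible, because $\R$ acts freely on cylinders with a puncture.
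\end{proof}

Fix such an $\epsilon$. The data for $W$ and $V$ agree on $\{\rho>\epsilon\}$, so \emph{the rigid solutions with outer asymptotes are the same for both fillings}.

\subsection{The Floer complexes}

It remains to make the plateau nondegenerate. Choose a function $\phi$ on $\wh W$ with the following properties.
\begin{itemize}
\item Near and outside $\p P$ it is a nonincreasing function of $\rho$. It has negative derivative at $\rho=1$, and vanishes for $\rho\geq1+\eta$.
\item On $P$ it is a generic Morse function with no critical point of index $0$.
\end{itemize}
The second condition can be met because every component of $P$ has nonempty boundary. Replace $H$ by $H+\delta\phi$ with $\delta>0$ small. The plateau is then replaced by the critical points of $\phi$ in $P$, which we call \emph{inner orbits}. They have degree at most $n-1$ and action close to $-wh$.

The counts of rigid solutions with outer asymptotes do not change. Indeed, as $\delta\to0$ such solutions converge to broken solutions for $\delta=0$. The breaking orbits have action at least $-5a$, so they lie outside $P$. All pieces are therefore regular, and the index excludes breaking. The implicit function theorem then gives a bijection between the rigid solutions for $\delta=0$ and those for small $\delta$.

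Floer cylinders between inner orbits stay in $P$ by the integrated maximum principle \cite[Lemma 2.2]{CO}. For small $\delta$ they are the gradient lines of $\phi$, and are regular \cite{SZ}. A last small generic perturbation makes all other moduli spaces regular without changing any of these counts. We do the same for $V$.

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Fix a weight $w$. Let $C_j$ be the span of the outer orbits of degree $j$, and let $\p:C_j\to C_{j-1}$ count the rigid cylinders between them. Both are common to $W$ and $V$. Put
\[
Z=\ker(\p:C_n\to C_{n-1}),\qquad B=\p C_{n+1}.
\]
Let $L^j$ be the span of the inner orbits in $\wh W$ of Morse index $j$. By \eqref{eq:orbits}, the Floer complex $(CF_*,d)$ of $W$ has
\[
CF_{n+1}=C_{n+1},\quad CF_n=C_n,\quad CF_{n-1}=C_{n-1}\oplus L^1,\quad CF_{n-2}=C_{n-2}\oplus L^2 .
\]
Inner orbits have lower action than outer ones, so $d(L^1)\subset L^2$. This map is the differential of the Morse cochain complex of $(P,\p P)$. Since $L^0=0$, its kernel is $H^1(P,\p P)$, which has dimension $b(W)$.

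For $x\in Z$, the element $dx$ lies in $L^1$, and it lies in this kernel because $d^2=0$. So the space $Z_W$ of Floer cycles of degree $n$ is a subspace of $Z$ of codimension at most $b(W)$, and $A_w(W)=Z_W/B$. In the same way $A_w(V)=Z_V/B$, where $Z_V\subset Z$ has codimension at most $b(V)$. Define
\[
R_w=(Z_W\cap Z_V)/B,
\]
embedded diagonally in $A_w(W)\oplus A_w(V)$. It has codimension at most $b(V)$ in $A_w(W)$, and at most $b(W)$ in $A_w(V)$.

All generators of degree $n$ are outer. Hence in this degree each operation is given by the same chain-level map for $W$ as for $V$. This map sends cycles to cycles for both fillings, so the family $(R_w)$ is closed under it.
\end{proof}

\section{Liouville domains from number fields}\label{s:counter}

We now prove Theorem~\ref{thm:counter}. The domain $X'$ below is a form of the examples with disconnected boundary of Massot, Niederkr\"uger and Wendl \cite[Theorem C]{MNW}. We need two further facts about it: it double covers a domain with connected boundary, and its boundary is strongly ADC when the field has at least three complex places.

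\subsection{Construction}

Let $n=2k+1$ with $k\geq3$. Let $F=\Q(2^{1/n})$, with ring of integers $\cO$. Then $F_\R=F\otimes\R\cong\R\times\C^k$, and the norm is
\[
\nu(x,z)=x\,|z_1|^2\cdots|z_k|^2 .
\]
By Dirichlet's theorem, $\cO^\times=\{\pm1\}\times U$, where the map $(x,z)\mapsto(\log|z_j|)_j$ embeds $U$ as a lattice in $\R^k$. Since $\nu(-1)=-1$, we may choose $U$ to contain a unit of norm $-1$. Let $U_+\subset U$ be the index two subgroup of units of norm $1$. The group $U$ acts freely, properly and cocompactly on
\[
G=\{p\in\R\times(\C^*)^k\mid |\nu(p)|\leq1\}\cong[-1,1]\times(\C^*)^k .
\]

Let $T=F_\R/\cO$. The form $\lambda=\Tr(p\,d\theta)$ on $T\times G$ is invariant under $(\theta,p)\mapsto(u^{-1}\theta,up)$ for $u\in U$. The trace pairing is nondegenerate, so $d\lambda$ is symplectic. The Liouville field is radial in $p$. It points outwards along $|\nu|=1$, because $\nu$ is homogeneous. We obtain connected Liouville domains
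\[
X=(T\times G)/U,\qquad X'=(T\times G)/U_+ .
\]
A unit of norm $-1$ exchanges the two components of $\p G$. So $Y=\p X$ is connected, while the double cover $X'\cong[-1,1]\times Y$ has contact boundary $Y\sqcup Y$.

The directions tangent to $G$ form a Lagrangian distribution. The canonical bundle of $X$ is therefore the flat line bundle with holonomy $\nu(u)=\pm1$, pulled back from the torus $\R^k/U$. It is trivial, since the cohomology of a torus has no torsion. Fix a trivialization pulled back from $\R^k/U$, and lift it to $X'$. Then $X'$ and $X\sqcup X$ induce the same trivialization on $Y\sqcup Y$.

\subsection{Conley--Zehnder indices}

\begin{lemma}\label{lem:index}
Every closed Reeb orbit on $Y$ has lower SFT index $k-2>0$. Moreover, $SH_n(X)\cong SH_n(X')\cong\Z_2$.
\end{lemma}

\begin{proof}
Since $d\log|\nu|=\Tr(p^{-1}dp)$, the Reeb flow is $(\theta,p)\mapsto(\theta+tp^{-1}/n,\,p)$. Closed orbits lie in the tori $T\times\{p\}$, on which our trivialization is constant. In the coordinates $v'=p\,\delta\theta$ and $v=p^{-1}\delta p$, the contact plane consists of the pairs of elements of trace zero. The linearized flow is the shear
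\[
(v',v)\longmapsto(v'-tv/n,\ v).
\]
Its Robbin--Salamon index is, up to sign, half the signature of the form $\Tr(v^2)$ on the elements of trace zero. On $F_\R$ this form has type $(k+1,k)$, and the element $1$ is positive. So on $1^\perp$ it has type $(k,k)$, and the index is $0$. The fixed space $\{v=0\}$ has dimension $2k$. The lower SFT index is thus $-k+n-3=k-2$.

Take a Hamiltonian that is $C^2$-small on $X$ or $X'$, and a convex function of the radial coordinate outside. By Section~\ref{ss:conv}, after perturbation its nonconstant orbits have degree at most $k+1<n$. So its Floer homology in degree $n$ is $H^0\cong\Z_2$, generated by the unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Attach one and the same Weinstein $1$-handle, joining the two copies of $Y$, to $X\sqcup X$ and to $X'$. Extend the trivialization over it. This gives two connected fillings of the contact connected sum $\Sigma=Y\#Y$:
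\[
W=X\,\natural\,X,\qquad V=X'\cup(\text{$1$-handle}).
\]

We check that $\Sigma$ is strongly ADC by the standard argument for subcritical handles. Attach the handle at two points whose Reeb trajectories are not closed, which holds for generic $p$. A nested sequence of handles shrinking to the core gives a non-increasing sequence of contact forms on $\Sigma$. Given $D$, once the handle is thin enough, a trajectory that leaves it takes time more than $D$ to return. So a closed orbit of period less than $D$ either misses the handle or stays inside it. Orbits of the first kind are covered by Lemma~\ref{lem:index}. Those of the second kind lie in the belt sphere and have positive degree \cite{Yau}, \cite[Proposition 5.5]{Laz}.

By Theorem~\ref{thm:handle}(1) and Lemma~\ref{lem:index}, there are ring isomorphisms
\[
SH_n(W)\cong\Z_2\times\Z_2,\qquad SH_n(V)\cong\Z_2 .
\]
Every element of these rings is idempotent, so $I_+(W)\cong\Z_2$ and $I_+(V)=0$. Finally, $H_{2n-1}(V)\cong H_{2n-1}(Y)\cong\Z_2$, so $b(V)=1$.
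\end{proof}

\begin{remark}
The argument in \cite[\S4]{Zha} treats a degree $n$ cycle of the positive complex as a cycle of the full Floer complex. The obstruction to doing so is the connecting map from $SH_n^+$ to $H^1$ of the filling. In our example this map is zero for $W$ and nonzero for $V$.
\end{remark}

\section{Exotic contact manifolds}\label{s:exotic}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
Fix a spherical shell $Q\subset\R^{n+1}$. We work on
\[
Q\times D^{n-1}\cong S^n\times D^n,
\]
with the constant complex structure $J_0$ of $\R^{n+1}\times\R^{n-1}=\C^n$, given by $J_0e_j=e_{n+j}$.

\emph{Handles.} Start with a round ball slightly larger than the hole of $Q$. Inside $Q$, form its boundary connected sum with $i$ unknotted copies of $S^2\times D^{n-1}$ and $i+1$ unknotted copies of $S^3\times D^{n-2}$, lying in disjoint balls. Call the result $N_i$. Then $\chi(N_i)=0$, and
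\[
M=\p N_i\cong\#^i(S^2\times S^{n-2})\ \#\ \#^{i+1}(S^3\times S^{n-3})
\]
is simply connected. The shell $Q$ is obtained from $M\times[-1,1]$ by attaching handles. On the inside these are the handles of $N_i$ turned upside down, of indices $n-1$ and $n-2$. On the outside they are the handles that cancel those of $N_i$, of indices $3$ and $4$. Since $n\geq5$, it follows that $Q\times D^{n-1}$ is obtained from $M\times D^n$ by attaching handles with indices between $3$ and $n-1$.

\emph{The Stein structure.} The Gauss map $\mathbf n:M\to S^n$ has degree $\chi(N_i)=0$, so it is null-homotopic. Lift a null-homotopy to $SO(n+1)$. This deforms the constant frame $(e_1,\dots,e_{n+1})$ along $M$ into a frame $(f_1,\dots,f_n,\mathbf n)$, where $(f_j)$ is a frame of $TM$. So along $M$ the structure $J_0$ is homotopic to the one that sends $(f_1,\dots,f_n)$ to the normal frame $(\mathbf n,e_{n+2},\dots,e_{2n})$. These two frames identify $M\times D^n$ with the disc cotangent bundle $D^*M$, in such a way that the canonical almost complex structure is homotopic to $J_0$.

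By Eliashberg's existence theorem \cite[Theorem 13.1]{CE}, the Weinstein structure of $D^*M$ extends over the given handles in the homotopy class of $J_0$. By \cite[Theorem 1.1]{CE}, the result is Weinstein homotopic to a Stein structure. This is $V_i$.

\emph{The boundary.} For a bumpy metric on $M$, the Conley--Zehnder index of a closed Reeb orbit on $\p D^*M$ is the Morse index of the corresponding geodesic \cite{AS}. So its degree is at least $n-3>0$. The manifold $\p D^*M$ is simply connected, and Theorem~\ref{thm:handle}(2) shows that $\p V_i$ is strongly ADC.

\emph{Symplectic homology.} Let $\cL$ denote the free loop space. By Theorem~\ref{thm:handle}(1) and Viterbo's isomorphism \cite{AS,Abo},
\[
SH_n(V_i)\cong SH_n(D^*M)\cong H_n(\cL M).
\]
This has finite dimension by Serre's theorem, because $M$ is simply connected. Each summand $S^2\times S^{n-2}$ gives an inclusion $\iota_j:S^2\to M$, and a map $\pi_j:M\to S^2$ that collapses the other summands and projects. The composite $\pi_j\iota_l$ is the identity for $j=l$ and is constant otherwise. Hence $H_n(\cL S^2)^{\oplus i}$ injects into $H_n(\cL M)$. The homology of $\cL S^2$ is nonzero in every nonnegative degree \cite{Zil}, so $\dim SH_n(V_i)\geq i$.
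\end{proof}

\end{document}
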